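\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\T}{{\mathsf T}}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\hv}{\bm h}
\newcommand{\xv}{\bm x}
\newcommand{\qv}{\bm q}
\newcommand{\uv}{\bm u}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\bH}{\bar H}
\newcommand{\bI}{\bar I}
\newcommand{\tot}[1]{\langle #1\rangle}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Fc}{\mathcal F}

\begin{document}

\title{When Imperfect Delayed CSIT Matches Perfect Delayed CSIT:\\ The Exact Threshold for the $K$-User MISO BC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the two-user MISO broadcast channel, Chen and Elia showed that delayed channel state information at the transmitter (CSIT) with error power $P^{-\beta}$ gives the same degrees of freedom (DoF) as perfect delayed CSIT once $\beta\ge 1/3$. We determine this threshold for every number of users. With $K$ users, at least $K$ transmit antennas and no current CSIT, the optimal DoF of perfect delayed CSIT are achievable if and only if
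\[
\beta\ \ge\ 1-\frac{1}{(K-1)\left(1+\frac12+\dots+\frac1K\right)}.
\]
The threshold is $1/3$, $8/11$ and $21/25$ for $K=2,3,4$, and it tends to one. Achievability uses a new multi-phase scheme. The converse holds for arbitrary codes. It joins two message tuples by several chains of tuples that individual receivers cannot tell apart, and bounds what the two tuples reveal about the channel. With current CSIT of quality $\alpha$, the fraction above is multiplied by $1-\alpha$. The resulting condition is sufficient for all $K$ and necessary for $K\le5$. For $\alpha>0$ and $K\ge6$ it gives the largest tolerable value of $1-\beta$ within a factor $5/4$.
\end{abstract}

\section{Introduction}

Channel feedback reaches a transmitter late and with limited accuracy. Maddah-Ali and Tse~\cite{MAT} showed that late feedback still increases the degrees of freedom (DoF) of a broadcast channel (BC), but they assumed it to be exact. This work asks how accurate it has to be. We consider the multiple-input single-output (MISO) BC in which a transmitter with $M\ge K$ antennas sends independent messages to $K$ single-antenna users. At time $t$, user $k$ receives
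\begin{equation}
y_{k,t}=\hv_{k,t}^\T\xv_t+z_{k,t},
\end{equation}
where $\hv_{k,t}\in\CC^M$ is its channel, $z_{k,t}$ is unit-power white Gaussian noise, and the input $\xv_t$ has average power at most $P$. The transmitter has current and delayed channel estimates, with error powers $P^{-\alpha}$ and $P^{-\beta}$ respectively. We look for the smallest $\beta$ that gives the same DoF as perfect delayed CSIT.

\subsection{Related work}

Let $\sigma_K=1+\frac12+\dots+\frac1K$. With perfect delayed CSIT and no current CSIT, the sum DoF is $K/\sigma_K$~\cite{MAT}. Imperfect current CSIT was added for two users in~\cite{YKGY,GJ}. For $K$ users, de Kerret, Yi and Gesbert~\cite{KYG} gave an outer bound, and de Kerret, Gesbert, Zhang and Elia~\cite{KGZE} showed that the sum DoF is $K\alpha+(1-\alpha)K/\sigma_K$.

The closest work, and our starting point, is that of Chen and Elia~\cite{CE}. They showed that for $K=2$ any $\beta\ge(1+2\alpha)/3$ is as good as $\beta=1$. The later bound $1+(K-1)\beta$ on the sum DoF, due to Davoodi and Jafar~\cite{DJ}, shows that this condition is necessary for $K=2$. For $K=3$ and $\alpha=0$ that bound only forces $\beta\ge7/22$, and the value it forces tends to zero as $K$ grows. Other aspects of the feedback cost for $K$ users are studied in~\cite{CYE}. To our knowledge the threshold was not known for any $K\ge3$. In several problems with delayed CSIT, the sharpest converses have been obtained by restricting to linear schemes~\cite{LAS,LTA}. We make no such restriction.

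We use the following earlier ideas. Our scheme takes from~\cite{CE} the reduced transmit power and the common stream that carries quantized interference, and its second stage is the scheme of~\cite{MAT} for order-two symbols. Forwarding interference in a later round, so that zero-forced symbols can be decoded, follows~\cite{KGZE}. The converse uses the genie chain of~\cite{MAT}, the alignment probability estimate of~\cite{DJ}, conditionally independent copies as in~\cite{ZY,Tao}, and a telescoping identity of the kind found in~\cite{MM}. The new ingredients are the first stage of the scheme and the path argument of Section~\ref{sec:converse}.

\subsection{Notation and conventions}

Logarithms have base $2$, $(a)^+=\max\{a,0\}$ and $[K]=\{1,\dots,K\}$. We write $U-k$ for $U\setminus\{k\}$. A quantity is $O_p(a)$ if its ratio to $a$ is bounded in probability as $P\to\infty$. The DoF of user $k$ is $d_k=\lim R_k/\log P$, where $R_k$ is its rate, and $d_\Sigma$ is the optimal sum DoF. As in~\cite{MAT,CE}, fading is independent from slot to slot, and the receivers know all channels and all estimates.

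\subsection{Structure of paper}

Section~\ref{sec:results} defines CSIT quality and states the results. Section~\ref{sec:scheme} describes the scheme, and Section~\ref{sec:converse} proves the converse. The signaling details and the elementary estimates are in the Appendix.

\section{$K$-user MISO BC with imperfect delayed CSIT and imperfect current CSIT}\label{sec:results}

\subsection{Quantification of CSIT quality}

Let $0\le\alpha\le\beta\le1$ and $\alpha<1$. Each channel is a sum
\[
\hv_{k,t}=\hat\hv_{k,t}+\bm e_{k,t}+\ddot\hv_{k,t}
\]
of three circularly symmetric Gaussian vectors. Their entries have variances $1-P^{-\alpha}$, $P^{-\alpha}-P^{-\beta}$ and $P^{-\beta}$ respectively, and all entries, over all users and times, are independent. The transmitter knows the current estimate $\hat\hv_{k,t}$ from time $t$ on, and the delayed estimate $\check\hv_{k,t}=\hat\hv_{k,t}+\bm e_{k,t}$ from time $t+1$ on. An estimate can always be degraded, so $d_\Sigma$ is nondecreasing in $\beta$.

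Even with perfect delayed CSIT, every DoF tuple satisfies~\cite{KYG}
\begin{equation}\label{eq:outer}
\sum_{i=1}^{u}\frac{d_{\pi(i)}}{i}\le1+\alpha(\sigma_u-1)
\end{equation}
for all $u\le K$ and all permutations $\pi$. In particular $d_\Sigma\le Kd^*$. We define $d^*$ and the threshold $\beta^*$ by
\[
d^*=\alpha+\frac{1-\alpha}{\sigma_K},\qquad
\beta^*=1-\frac{1-\alpha}{(K-1)\sigma_K}.
\]

\subsection{The threshold for delayed CSIT quality}

\begin{theorem}\label{thm:main}
Let $M\ge K\ge2$. There is a constant $c_K>0$, depending only on $K$, for which the following hold.
\begin{enumerate}
\item[(a)] If $\beta\ge\beta^*$, then $d_\Sigma=Kd^*$.
\item[(b)] Suppose that $\alpha=0$ or $K\le5$. If $\beta<\beta^*$, then $d_\Sigma\le Kd^*-c_K(\beta^*-\beta)$.
\item[(c)] In the remaining case, $\alpha>0$ and $K\ge6$, the conclusion of (b) holds with $\beta^*$ replaced by $1-\frac54\cdot\frac{1-\alpha}{K\sigma_K}$.
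\end{enumerate}
\end{theorem}

For $K=2$ we recover the value $\beta^*=(1+2\alpha)/3$ of~\cite{CE}. For $\alpha=0$ and $K=3,4,5$, the thresholds are $8/11$, $21/25$ and $122/137$. For large $K$ and $\alpha=0$, the tolerable deficit $1-\beta^*$ behaves as $1/(K\ln K)$. The large saving in feedback accuracy that is available with two users therefore disappears quickly as users are added.

The same threshold governs the whole region.

\begin{corollary}\label{cor:region}
If $\beta\ge\beta^*$, the DoF region is the same as with perfect delayed CSIT. It consists of the nonnegative tuples with $\sum_{i=1}^K(d_{\pi(i)}-\alpha)^+/i\le1-\alpha$ for all permutations $\pi$. If $\alpha=0$ or $K\le5$, the region is strictly smaller for every $\beta<\beta^*$.
\end{corollary}

Below the threshold, the loss is of first order.

\begin{corollary}\label{cor:linear}
Suppose that $\alpha=0$ or $K\le5$. For $\alpha\le\beta\le\beta^*$,
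\[
c_K(\beta^*-\beta)\ \le\ Kd^*-d_\Sigma\ \le\ \frac{\beta^*-\beta}{\beta^*-\alpha}\,(1-\alpha)\Big(\frac K{\sigma_K}-1\Big).
\]
\end{corollary}

\section{Multi-phase precoding scheme}\label{sec:scheme}

The scheme sends at power $P^\beta$ everything whose interference must later be reconstructed. The power levels above $P^\beta$ carry a common stream, which needs no CSIT. The aim is to move as much of the load as possible onto that stream. The scheme of~\cite{MAT} spends a fraction $1/(K\sigma_K)$ of its time on symbols wanted by all users. We raise this fraction to $1/((K-1)\sigma_K)$ without losing any DoF.

Assume $\alpha<\beta<\beta^*$; the endpoints follow by taking limits. Use $K$ antennas, fix a small $\epsilon>0$, and put $\rho=\beta-\alpha$, $\bar P=\sqrt P$ and $\theta=\bar P^{\epsilon}$. All block lengths stay fixed as $P\to\infty$.

\subsection{Links}

The following lemma, proved in the Appendix, takes care of zero forcing and of estimation errors.

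\begin{lemma}\label{lem:link}
In $L+K$ channel uses one can implement $L$ uses of a \emph{link} that has the following properties with probability tending to one.
\begin{enumerate}
\item At use $n$ the transmitter chooses $\uv_n\in\CC^K$ of size $O_p(\bar P^\rho)$. After that use it knows a vector
\[
\qv_n=\bm B_n\uv_n+\bm G_n\qv_{n-1}+O_p(\theta),\qquad \qv_0=\bm 0.
\]
At the end, user $k$ knows the $k$th entry of every $\qv_n$ up to $O_p(\theta)$.
\item The matrices $\bm B_n,\bm G_n$ are $O_p(1)$ and are known to all nodes after use $n$. If $\bm F$ is a fixed $K\times m$ Vandermonde matrix with distinct nodes, any $m$ rows of $\bm B_n\bm F$ form a matrix whose inverse is $O_p(1)$.
\item Each use also delivers $(\alpha-2\epsilon)^+\log P-O(1)$ private bits to each user, and $(1-\beta-2\epsilon)\log P-O(1)$ common bits to all users.
\end{enumerate}
\end{lemma}

The operations below are linear, finite in number, and have $O_p(1)$ coefficients. Errors therefore remain $O_p(\theta)$, and we omit them.

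The scheme has two stages, run first with $r=2$ and then with $r=1$. Each stage has phases $j=2,\dots,K$. In phase $j$, every set $\Sc$ of $j$ users is assigned a sequence $x_\Sc$ of vectors of dimension $K-j+r$. These vectors are multiplied by a Vandermonde matrix $\bm F$ and sent on a link reserved for $\Sc$. We write $q_\Sc=\mathcal L_\Sc x_\Sc$ for the output sequence, and $q_{\Sc,i}$ for the part that user $i$ obtains. By Lemma~\ref{lem:link} and induction on $n$, any $K-j+r$ of the $K$ parts determine $x_\Sc$.

For $j\ge3$, the input is formed from what was overheard in the previous phase:
\begin{equation}\label{eq:rec}
x_\Sc=\mathcal C_\Sc\big((q_{\Sc-i,i})_{i\in\Sc}\big).
\end{equation}
The map $\mathcal C_\Sc$ takes $j$ sequences, multiplies them position by position by a fixed $(j-r)\times j$ matrix whose maximal minors are all nonzero, and packs the results into vectors of dimension $K-j+r$. Its output and any $r$ of its inputs determine the other inputs.

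\begin{lemma}\label{lem:peel}
Let $\mathcal R$ be a set of $r$ users. For all $\Sc\supseteq\mathcal R$ with $|\Sc|\ge2$, let $\zeta_\Sc=\mathcal L_\Sc\xi_\Sc$. For $|\Sc|\ge3$, suppose that $\xi_\Sc=\mathcal C_\Sc((a_{\Sc,i})_{i\in\Sc})$ with $a_{\Sc,i}=\zeta_{\Sc-i,i}$ for $i\notin\mathcal R$. Then $\xi_{[K]}$, together with all $a_{\Sc,i}$ and $\zeta_{\Sc,i}$ with $i\in\mathcal R$, determines every $\xi_\Sc$.
\end{lemma}

\begin{IEEEproof}
Use downward induction on $|\Sc|$. For $i\notin\Sc$, the sequence $\xi_{\Sc\cup\{i\}}$ and its $r$ known inputs give $\zeta_{\Sc,i}$. Together with the $r$ parts indexed by $\mathcal R$, this gives $K-|\Sc|+r$ parts of $\zeta_\Sc$, and hence $\xi_\Sc$.
\end{IEEEproof}

\subsection{Stage 1 ($r=2$): from data to order-two symbols}

Each user has $N$ data symbols, taken from a square grid with spacing $\theta^2$ and of modulus at most $\bar P^\rho$. A symbol carries $(\rho-2\epsilon)\log P-O(1)$ bits. The symbols of user $k$ are split evenly into $K-1$ sequences $m_{k,l}$, $l\ne k$, of $K$-dimensional vectors. Phase 2 sends
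\[
x_{\{k,l\}}=m_{k,l}+m_{l,k},
\]
and phases $3,\dots,K$ follow~\eqref{eq:rec}.

Every signal of a set $\Sc\supseteq\{k,l\}$ splits into a share of user $k$ and a share of user $l$. To define the share of $k$, put $\xi^{k,l}_{\{k,l\}}=m_{k,l}$ and $\zeta^{k,l}_\Sc=\mathcal L_\Sc\xi^{k,l}_\Sc$. For $|\Sc|\ge3$, let $\xi^{k,l}_\Sc$ be the output of $\mathcal C_\Sc$ on the inputs
\[
a_{\Sc,k}=q_{\Sc-k,k},\qquad a_{\Sc,l}=0,\qquad a_{\Sc,i}=\zeta^{k,l}_{\Sc-i,i}\quad(i\ne k,l).
\]
By linearity and induction on $|\Sc|$,
\[
x_\Sc=\xi^{k,l}_\Sc+\xi^{l,k}_\Sc,\qquad q_\Sc=\zeta^{k,l}_\Sc+\zeta^{l,k}_\Sc .
\]
The \emph{order-two symbols} of the pair $\{k,l\}$ are the entries of $\zeta^{k,l}_{\Sc,l}$ and $\zeta^{l,k}_{\Sc,k}$, over all $\Sc\supseteq\{k,l\}$. The transmitter can compute them at the end of the stage.

Suppose user $k$ receives these symbols. It then knows $\zeta^{k,l}_{\Sc,l}$ and $\zeta^{k,l}_{\Sc,k}=q_{\Sc,k}-\zeta^{l,k}_{\Sc,k}$. It also knows $a_{\Sc,k}$, which it overheard, and $a_{\Sc,l}=0$. The vectors in $\xi^{k,l}_{[K]}$ have dimension two, so the two known parts determine them. Lemma~\ref{lem:peel} with $\mathcal R=\{k,l\}$ now gives $m_{k,l}$.

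\subsection{Stage 2 ($r=1$): from order-two symbols to common symbols}

Here $x_{\{k,l\}}$ consists of the order-two symbols of $\{k,l\}$, and later phases follow~\eqref{eq:rec}. The last phase is not sent on a link. Instead, the scalars in $x_{[K]}$ are quantized with step $\theta$, at a cost of $\rho\log P+O(1)$ bits each, and are carried by the common bits of the next block. Lemma~\ref{lem:peel} with $\mathcal R=\{k\}$ shows that user $k$ recovers all its order-two symbols.

\subsection{DoF calculation}

Let $T_j$ be the total number of vectors in phase $j$ of a stage. Counting symbols in~\eqref{eq:rec} gives
\[
(K-j+r)\,T_j\Big/\binom Kj=(j-r)\,T_{j-1}\Big/\binom K{j-1}.
\]
In stage 1 we have $T_2=N/2$, which gives the first row of Table~\ref{tab:sum}. Each link use in phase $j$ of this stage creates $j(j-1)$ order-two symbols, for a total of $NK/2$. Hence $T_2=NK/(2(K-1))$ in stage 2, which gives the other rows. We choose $N$ so that all lengths are integers.

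\begin{table}[ht]
\centering
\caption{Summary of the scheme, with $N$ data symbols per user.}\label{tab:sum}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|l|c|c|c|}
\hline
 & Dimension & Number of vectors & Carried by\\ \hline
Stage 1, phase $2\le j\le K$ & $K-j+2$ & $\dfrac{N(K-j+1)}{(K-1)j(j-1)}$ & links\\ \hline
Stage 2, phase $2\le j<K$ & $K-j+1$ & $\dfrac{NK}{(K-1)j}$ & links\\ \hline
Stage 2, phase $K$ & $1$ & $\dfrac{N}{K-1}$ & common bits\\ \hline
\end{tabular}
\end{table}

The number of link uses in a block is
\[
L_{\rm tot}=\frac{N}{K-1}\big[(K-\sigma_K)+K(\sigma_K-1)-1\big]=N\Big(\sigma_K-\frac1{K-1}\Big).
\]
The common bits suffice for small $\epsilon$ if $\rho N/(K-1)<(1-\beta)L_{\rm tot}$, which is exactly the condition $\beta<\beta^*$. Any spare common bits carry data.

The $K$ extra slots per link are negligible for large $N$. The common symbols of the last block are sent separately, at negligible cost when there are many blocks. The data grid has spacing $\theta^2$ and the errors are $O_p(\theta)$, so the error probability vanishes as $P\to\infty$. Fano's inequality and an outer code then give the corresponding rates. Letting $\epsilon\to0$, we obtain
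\begin{equation}\label{eq:ach}
d_\Sigma\ \ge\ K\alpha+(1-\beta)+\frac{K(K-1)-1}{(K-1)\sigma_K-1}\,(\beta-\alpha).
\end{equation}
The right side is affine in $\beta$. It equals $1+(K-1)\alpha$ at $\beta=\alpha$ and $Kd^*$ at $\beta=\beta^*$. This proves Theorem~\ref{thm:main}(a) and the upper bound in Corollary~\ref{cor:linear}.

For Corollary~\ref{cor:region}, run the two stages for a subset of $u\ge2$ users, while all $K$ users receive private bits. The threshold for $u$ users is at most $\beta^*$. The chosen users obtain $\alpha+(1-\alpha)/\sigma_u$ DoF each and the others obtain $\alpha$. For $u=1$ the same point is reached with private and common bits alone, in the limit $\beta\downarrow\alpha$. Now take a tuple that satisfies~\eqref{eq:outer}, sort it in decreasing order, and apply~\eqref{eq:outer} to its entries larger than $\alpha$. This gives the inequality of the corollary. The tuple is then dominated by a mixture of the points just described, with weight $\sigma_u[(d_u-\alpha)^+-(d_{u+1}-\alpha)^+]/(1-\alpha)$ on the first $u$ users, where $d_{K+1}=0$. These weights sum to at most one, and the remaining weight goes to the point $(\alpha,\dots,\alpha)$. The last claim of the corollary follows from Theorem~\ref{thm:main}(b).

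\begin{remark}
For $K=3$, $\alpha=0$ and $N=12$, stage 1 takes $6+1$ link uses and creates $18$ order-two symbols. Stage 2 takes $9$ link uses and creates $6$ common symbols. The scheme delivers $36$ symbols with $16$ link uses and $6$ common symbols. This gives sum DoF $36/22=18/11$ at $\beta=16/22=8/11$.
\end{remark}

\section{Converse}\label{sec:converse}

We first describe the idea. In a code that nearly attains $Kd^*$, user $k$ can reconstruct each input vector above some power level $\lambda_k$, and we show that $\lambda_k$ cannot exceed $\beta\log P$. Everything above that level is therefore common to all users. We then limit how much a nearly optimal code can make common. The key step is Proposition~\ref{prop:key}: for a group of at least three users, common information is created only at power levels where exactly one member of the group is uncertain about the input.

\subsection{Setup}

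By monotonicity we may assume $\beta>\alpha$. By symmetry and time sharing, it suffices to consider equal DoF $d$ for all users. Let $\delta=d^*-d\ge0$. Consider codes of length $n$ with vanishing error probability, and put $\Lambda=n\log P$. The messages $W=(W_1,\dots,W_K)$ are independent and uniform, with $R=d\Lambda+o(\Lambda)$ bits each. Here $o(\Lambda)/\Lambda$ vanishes as $n\to\infty$ and then $P\to\infty$. We write
\[
a\lesssim b\quad\text{if}\quad a\le b+C_K\,\delta\Lambda+o(\Lambda),
\]
where $C_K$ depends only on $K$, and we write $a\approx b$ if $a\lesssim b\lesssim a$.

We give the transmitter all current estimates in advance, and condition every entropy on them. We fix any randomness of the encoder, which by Markov's inequality costs only a constant factor in power and error probability. Let $s_{k,t}=(\bm e_{k,t},\ddot\hv_{k,t})$, $S_t=(s_{k,t})_{k}$, $S^t=(S_1,\dots,S_t)$ and $S=S^n$. Write $s_{-k,t}$ for $S_t$ without $s_{k,t}$. The input $\xv_t(W)$ is a function of $(W,S^{t-1})$.

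Let $Y_{k,t}(W)$ be $\hv_{k,t}^\T\xv_t(W)$ rounded to the nearest Gaussian integer. Put $Y_k=(Y_{k,t})_{t\le n}$ and $A_k=(W_k,Y_k)$. Then
\begin{equation}\label{eq:fano}
H(W_k|Y_k,S)=o(\Lambda),\qquad H(Y_k|S)\le\Lambda+o(\Lambda).
\end{equation}
A \emph{copy} of a random variable $V$ given $Z$ has the same conditional law as $V$ given $Z$, and is conditionally independent of all earlier variables given $Z$.

For a random sequence $\ell=(\ell_t)$, let $\tot\ell=\sum_t\E\ell_t$. A \emph{level} is a random sequence of nonnegative integers with $\tot\ell=O(\Lambda)$. For a vector $\Delta$, put
\[
\lev(\Delta)=\big\lceil\log\max\{P^\alpha,\|\Delta\|^2\}\big\rceil .
\]
We say that $Y_k$ is \emph{known to level $\ell$} if every $Y_{k,t}$ can be estimated with error $O\big((1+\|\hv_{k,t}\|)2^{\ell_t/2}\big)$. We write $[Y_k]_m$ for $Y_k$ rounded to grids with spacings $2^{m_t/2}$. The Appendix proves~\eqref{eq:fano} and the following two facts.

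\emph{Fact 1.} Every level has entropy $o(\Lambda)$. For an observer who knows the channel of user $k$ and knows $Y_k$ to level $\ell$, the conditional entropy of $Y_k$ is at most $\tot\ell+o(\Lambda)$, and that of $[Y_k]_m$ is at most $\tot{(\ell-m)^+}+o(\Lambda)$.

\emph{Fact 2.} Let $\bm g\sim\mathcal{CN}(\bm 0,v\bm I)$. Suppose that $Z$ determines $\bm a$, $\Delta$ and $\kappa$, and that $|(\bm a+\bm g)^\T\Delta|^2\le2^\kappa$. Then $I(\bm g;Z)\ge\E\big(\log(v\|\Delta\|^2)-\kappa\big)^+$.

In particular, suppose two message tuples produce the same $Y_{k,t}$, and $Z$ determines the difference $\Delta$ of their inputs at time $t$. Then
\begin{equation}\label{eq:cost}
I(s_{k,t};Z)\ge\E\lev(\Delta)-\alpha\log P-O(1).
\end{equation}
Finally, let $J_k(Z)=\sum_tI(s_{k,t};Z|S^{t-1},s_{-k,t})$. Because the $s_{k,t}$ are independent, the chain rule gives, for every $j$,
\begin{equation}\label{eq:chain}
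J_j(Z)+\sum_{k\ne j}\sum_tI(s_{k,t};Z|S^{t-1})\ \le\ I(S;Z)\ \le\ \sum_kJ_k(Z).
\end{equation}

\subsection{Uncertainty levels}

Let $W^{(k)}$ be a copy of $W$ given $(A_k,S)$, and define
\[
\lambda_{k,t}=\lev\big(\xv_t(W)-\xv_t(W^{(k)})\big).
\]
The power constraint makes $\lambda_k$ a level.

\begin{lemma}\label{lem:levels}
For all $l\ne k$,
\[
H(Y_k|S)\approx\Lambda,\qquad
H(Y_l|A_k,S)\approx\tot{\lambda_k}\approx(1+\alpha)\Lambda-R,\qquad
\tot{(\lambda_k-\beta\log P)^+}\approx0 .
\]
\end{lemma}

\begin{IEEEproof}
Take $k=1$ and $l=2$. Let $S^-$ be $S$ without $(\ddot\hv_{1,t})_t$. The inputs, and the outputs of users $2,\dots,K$, are functions of $(W,S^-)$. Put $\Delta_t=\xv_t(W)-\xv_t(W^{(1)})$ and
\[
u=\tot{(\lambda_1-\beta\log P)^+},\qquad u'=I(W;S|W^{(1)},S^-).
\]
Since $W^{(1)}$ is independent of $S$, we have $u'=I((\ddot\hv_{1,t})_t;W,W^{(1)},S^-)$. Fact 2 with $\bm g=\ddot\hv_{1,t}$ gives $u'\ge u-O(n)$. Also, $|\check\hv_{1,t}^\T\Delta_t|\le\sqrt2+\|\ddot\hv_{1,t}\|\|\Delta_t\|$. Hence the level $\kappa_t=\lceil\log(1+|\check\hv_{1,t}^\T\Delta_t|^2)\rceil$ satisfies $\tot\kappa\le u+O(n)$.

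Define
\[
B_i=(W^{(1)},A_2,\dots,A_i,S^-),\qquad g_i=(K-i)R+u-H(W|B_i),\qquad b_i=H(A_{i+1}|B_i).
\]
Then $g_{i+1}=g_i+b_i-R$ and $g_K=u$. Since $H(W|B_1)=H(W|A_1,S)+u'$, we also have $g_1=H(Y_1|S)-R-(u'-u)+o(\Lambda)$.

Let $W'$ be a copy of $W$ given $(B_i,\kappa)$. Put $\Delta'_t=\xv_t(W)-\xv_t(W')$ and $\lambda'_t=\lev(\Delta'_t)$. By~\eqref{eq:fano} and Fact 1, $b_i\le\tot{\lambda'}+o(\Lambda)$. The tuples $W,W'$ share $i$ messages and the outputs of users $2,\dots,i$, and they satisfy $|\check\hv_{1,t}^\T\Delta'_t|^2\le2^{\kappa_t+2}$. Apply~\eqref{eq:cost} to users $2,\dots,i$, and Fact 2 with $\bm g=\bm e_{1,t}$ to user 1. This gives
\begin{align*}
(K-i)R\ \ge\ H(W'|W)&=H(W'|W,S^-)+I(S^-;W,W')\\
&\ge H(W|B_i)+i\big(\tot{\lambda'}-\alpha\Lambda\big)-u-o(\Lambda).
\end{align*}
Therefore $b_i\le g_i/i+\alpha\Lambda+o(\Lambda)$. Dividing the recursion for $g_{i+1}$ by $i+1$ and summing over $i$, we get
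\[
\frac uK+(u'-u)+\big(\Lambda-H(Y_1|S)\big)+\sum_{i=1}^{K-1}\frac{g_i/i+\alpha\Lambda-b_i}{i+1}=\sigma_K\delta\Lambda+o(\Lambda).
\]
Every term on the left is at least $-o(\Lambda)$, so every term is $\approx0$. Thus $u\approx u'\approx0$, $H(Y_1|S)\approx\Lambda$ and $b_1\approx(1+\alpha)\Lambda-R$.

It remains to compare with $\tot{\lambda_1}$. We have $b_1-u'\lesssim H(Y_2|A_1,S)\lesssim\tot{\lambda_1}$, the second inequality by Fact 1. In the other direction, \eqref{eq:cost} gives
\[
(K-1)R\ \ge\ H(W^{(1)}|W)\ \gtrsim\ H(W|A_1,S)+\tot{\lambda_1}-\alpha\Lambda ,
\]
and $H(W|A_1,S)\approx KR-\Lambda$. So $\tot{\lambda_1}\lesssim(1+\alpha)\Lambda-R$.
\end{IEEEproof}

We can realize each $W^{(k)}$ as a function of $(A_k,S)$ and of a seed that is independent of $(W,S)$. From now on, every entropy is also conditioned on these seeds. Then $\Theta=(\lambda_1,\dots,\lambda_K)$ is a function of $(W,S)$, and $H(\Theta)=o(\Lambda)$. We write $\bH$ and $\bI$ for entropy and mutual information conditioned on $(S,\Theta)$, and put
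\[
\nu=KR-\Lambda,\qquad \lambda_U=\max_{k\in U}\lambda_k,\qquad \mu_U=\tot{\lambda_U},\qquad \mu_k=\tot{\lambda_k}.
\]
All copies in the next subsection are taken given $(S,\Theta)$ as well.

\subsection{Paths}

A \emph{sample} is a message tuple $V$ such that $(V,S,\Theta)$ has the law of $(W,S,\Theta)$. By Lemma~\ref{lem:levels},
\[
\bH(V)\approx KR,\qquad \bH(V|A_k(V))\approx\nu,\qquad \bH(Y_l(V)|A_k(V))\approx\mu_k\quad(l\ne k).
\]
Two samples with the same $A_k$ have the same reference tuple $W^{(k)}$. Their inputs at time $t$ therefore differ by at most $2\cdot2^{\lambda_{k,t}/2}$.

A \emph{path} is a sequence of samples $V_0,\dots,V_r$, with distinct users $k_1,\dots,k_r$, such that $A_{k_i}(V_{i-1})=A_{k_i}(V_i)$ for all $i$. If $U$ is its set of users, then $Y_l(V_0)$ and $Y_l(V_r)$ determine each other to level $\lambda_{U-l}$. The path is \emph{full} if
\[
\bH(V_0,\dots,V_r)\gtrsim KR+r\nu .
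\]
Each step, taken in either direction, adds entropy $\lesssim\nu$. Hence the reversal and all contiguous pieces of a full path are full. Comparing the entropy of a full path with the entropies of its two pieces gives
\begin{equation}\label{eq:markov}
\bI\big(V_0,\dots,V_{i-1}\,;\,V_i,\dots,V_r\,\big|\,A_{k_i}(V_i)\big)\approx0,
\end{equation}
and consequently
\begin{equation}\label{eq:step}
\bH\big(Y_l(V_i)\,\big|\,V_0,\dots,V_{i-1}\big)\approx\mu_{k_i}\qquad(l\ne k_i).
\end{equation}

The next lemma lets every user come first, between one and the same pair of endpoints.

\begin{lemma}\label{lem:orders}
For every set $U$ of users there is a joint law of samples, including two samples $V,V^*$, with the following property. For each $k\in U$ there is a full path from $V$ to $V^*$ whose set of users is $U$ and whose first user is $k$.
\end{lemma}

\begin{IEEEproof}
For one user $k$, take $V^*$ to be a copy of $V$ given $A_k(V)$. Suppose the claim holds for $U$, and let $k\notin U$. Choose one of the paths, $F=(V_0,\dots,V_r)$, and let $A_k(F)=(A_k(V_i))_{i\le r}$. By Fact 1 and~\eqref{eq:fano},
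\[
\bH(A_k(F))\lesssim\Lambda+\sum_i\mu_{k_i}.
\]
By~\eqref{eq:step}, $\bH(A_k(F)|V_0)\gtrsim\sum_i\mu_{k_i}$. Hence $\bI(V_0;A_k(F))\lesssim\Lambda$. The same holds for $V_r$ by reversal, so
\begin{equation}\label{eq:ladder}
\bH(V_0|A_k(F))\gtrsim\nu,\qquad \bH(V_r|A_k(F))\gtrsim\nu .
\end{equation}
Let $F'=(V'_0,\dots,V'_r)$ be a copy of $F$ given $A_k(F)$. The new endpoints are $V_0$ and $V'_r$. The path $(V_0,V'_0,\dots,V'_r)$ starts with user $k$. Its entropy is $\bH(F)+\bH(V_0|A_k(F))$, so it is full. Each old path extends to $V'_r$ by a step of user $k$. This step adds entropy at least $\bH(V_r|A_k(F))$, so the extended path is full as well.
\end{IEEEproof}

We next compute the information shared by the endpoints when the channel is known.

\begin{lemma}\label{lem:ends}
Let $V_0,\dots,V_r$ be a full path with user set $U$ and $r\ge2$. Let $l$ be its first or its last user, and let $\Gamma=[Y_l(V_0)]_{\lambda_{U-l}}$. Then
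\[
\bI(V_0;V_r)\approx\Lambda-\mu_{U-l},\qquad \bI(V_0;V_r|\Gamma)\approx0 .
\]
\end{lemma}

\begin{IEEEproof}
By Fact 1, $\bH(\Gamma|V_r)\approx0$ and $\bH(\Gamma)\gtrsim\Lambda-\mu_{U-l}$. Therefore
\[
\bI(V_0;V_r)\gtrsim\Lambda-\mu_{U-l}+\bI(V_0;V_r|\Gamma).
\]
It remains to show that $\bI(V_0;V_r)\lesssim\Lambda-\mu_{U-l}$. By reversal we may assume $l=k_r$. Let $m_i=\lambda_{\{k_1,\dots,k_i\}}$. We claim that
\begin{equation}\label{eq:spread}
\bH(Y_l(V_i)|V_0)\gtrsim\tot{m_i}\qquad(1\le i<r).
\end{equation}
For $i=1$ this is~\eqref{eq:step}. For $i>1$, let $G=[Y_l(V_{i-1})]_{\lambda_{k_i}}$. It is a function of $V_{i-1}$, and $\bH(G|Y_l(V_i))\approx0$. Given $V_0$ and $G$, the sequence $Y_l(V_{i-1})$ is known to level $\min\{m_{i-1},\lambda_{k_i}\}$. So, by induction and~\eqref{eq:step},
\begin{align*}
\bH(Y_l(V_i)|V_0)&\gtrsim\bH(G|V_0)+\bH(Y_l(V_i)|V_0,\dots,V_{i-1})\\
&\gtrsim\tot{m_{i-1}}-\tot{\min\{m_{i-1},\lambda_{k_i}\}}+\mu_{k_i}=\tot{m_i}.
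\end{align*}
This proves~\eqref{eq:spread}. Finally, \eqref{eq:markov}, \eqref{eq:fano} and \eqref{eq:spread} give
\[
\bI(V_0;V_r)\lesssim\bI(V_0;Y_l(V_{r-1}))\lesssim\Lambda-\mu_{U-l}.
\]
\end{IEEEproof}

When the channel is hidden, a full path is almost uniformly distributed.

\begin{lemma}\label{lem:unif}
Let $F=(V_0,\dots,V_r)$ be a full path with user set $U$, and let $\Delta_{i,t}=\xv_t(V_i)-\xv_t(V_{i-1})$. Then:
\begin{enumerate}
\item[(i)] $\tot{(\lambda_{k_i}-\lev(\Delta_i))^+}\approx0$ for all $i$;
\item[(ii)] $J_j(F)\approx0$ for all $j\notin U$;
\item[(iii)] $I(V_0;V_r)\approx0$ if $r\ge2$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For $l\ne k_i$, \eqref{eq:step} and Fact 1 give
\[
\mu_{k_i}\lesssim\bH(Y_l(V_i)|V_{i-1})\lesssim\tot{\min\{\lambda_{k_i},\lev(\Delta_i)\}},
\]
which is (i). By~\eqref{eq:cost}, (i) and Lemma~\ref{lem:levels}, each $k\in U$ then satisfies
\[
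\sum_tI(s_{k,t};F|S^{t-1})\gtrsim\mu_k-\alpha\Lambda\approx\Lambda-R .
\]
Using~\eqref{eq:chain}, for $j\notin U$ we get
\[
H(F)=H(F|S)+I(S;F)\gtrsim KR+r\nu+r(\Lambda-R)+J_j(F)=\big(K+r(K-1)\big)R+J_j(F).
\]
If $U=[K]$, the same bound holds without the last term. Consecutive samples share one message, so $F$ is specified by $K+r(K-1)$ messages of $R$ bits. This gives (ii), and shows that $H(F)$ is maximal up to $\approx0$. For $r\ge2$, the endpoints consist of $2K$ distinct messages from this list. Hence $H(V_0,V_r)\gtrsim2KR$, which gives (iii).
\end{IEEEproof}

The last lemma bounds what the endpoints reveal about the channel of the first user. This is where at least three users are needed.

\begin{lemma}\label{lem:first}
Let $V,V_1,\dots,V^*$ be a full path with user set $U$ and first user $k$, where $|U|\ge3$. Then
\[
J_k(V,V^*)\lesssim\mu_U-\mu_{U-k}.
\]
\end{lemma}

\begin{IEEEproof}
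Let $\Fc_t$ consist of $V^*$, $S^t$, the $k$th message of $V$, and $Y_{k,1}(V),\dots,Y_{k,t}(V)$. It is a function of $(V,V^*,S^t)$, and also of $(V_1,V^*,S^t)$. Write $Y_{k,t}$ for $Y_{k,t}(V)=Y_{k,t}(V_1)$, and put
\[
\eta_t=H(Y_{k,t}|\Fc_{t-1},S_t),\qquad \chi_t=I(s_{k,t};V_1,V^*|S^{t-1},s_{-k,t}).
\]
The path from $V_1$ to $V^*$ does not use user $k$. So $\sum_t\chi_t\approx0$ by Lemma~\ref{lem:unif}(ii).

\emph{Step 1: a telescoping bound.} We have
\[
H(V|\Fc_{t-1})-H(V|\Fc_t)=I(V;S_t|\Fc_{t-1})+\eta_t ,
\]
and
\[
I(V;S_t|\Fc_{t-1})\ge I(V;s_{k,t}|\Fc_{t-1},s_{-k,t})\ge I(s_{k,t};V,V^*|S^{t-1},s_{-k,t})-\chi_t .
\]
Also $H(V|\Fc_0)\le(K-1)R$, and $H(V|\Fc_n)\ge\bH(V|V_1,\dots,V^*)\gtrsim\nu$. Summing over $t$ gives
\begin{equation}\label{eq:tele}
J_k(V,V^*)+\sum_t\eta_t\lesssim\Lambda-R\approx\mu_k-\alpha\Lambda .
\end{equation}

\emph{Step 2: a lower bound on $\eta_t$.} For each $t$, let $V'_t$ be a copy of $V_1$ given $\Fc_t$ alone. Put $\ell_t=\lev(\xv_t(V_1)-\xv_t(V'_t))$ and $\mathcal G=(\Fc_{t-1},s_{-k,t})$. The tuples $V_1$ and $V'_t$ produce the same $Y_{k,t}$. By~\eqref{eq:cost},
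\[
\E\ell_t-\alpha\log P-O(1)\le I(s_{k,t};V_1,V'_t,\mathcal G)=\chi_t+I(s_{k,t};V'_t|V_1,\mathcal G).
\]
By the definition of a copy, the last term is at most
\[
H(V_1|\mathcal G)-H(V_1|\mathcal G,s_{k,t},Y_{k,t})=I(V_1;s_{k,t}|\mathcal G)+\eta_t\le\chi_t+\eta_t .
\]
Therefore
\begin{equation}\label{eq:proj}
\sum_t\eta_t\gtrsim\tot\ell-\alpha\Lambda .
\end{equation}

\emph{Step 3: a lower bound on $\ell$.} Let $l$ be the second or the last user of the path. Put $m=\lambda_{U\setminus\{k,l\}}$ and $\Gamma=[Y_l(V_1)]_m$. Lemma~\ref{lem:ends}, applied to the path from $V_1$ to $V^*$, gives $\bI(V_1;V^*|\Gamma)\approx0$. By~\eqref{eq:markov}, $\bI(V;V^*|V_1)\approx0$. Hence $\bI(V,V_1;V^*|\Gamma)\approx0$, and
\begin{align*}
\bH(Y_l(V_1)|V,V^*)&\gtrsim\bH(Y_l(V_1)|V,\Gamma)\ \ge\ \bH(Y_l(V_1)|V)-\bH(\Gamma|V)\\
&\gtrsim\mu_k-\tot{(\lambda_k-m)^+}=\tot{\min\{\lambda_k,m\}}.
\end{align*}
The copies $V'_t$ are jointly independent of $V_1$ given $(V,V^*,S,\Theta)$. Adding them to the conditioning leaves the left side unchanged. But $V$, $V^*$ and the copies determine $Y_l(V_1)$ to the levels $\lambda_k$, $m$ and $\ell$ respectively. By Fact 1, the left side is $\lesssim\tot{\min\{\lambda_k,m,\ell\}}$. It follows that
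\[
\tot{(\min\{\lambda_k,m\}-\ell)^+}\approx0 .
\]
Since $|U|\ge3$, the two choices of $l$ are different users. So in every slot, the larger of the two values of $m$ equals $\lambda_{U-k}$. We conclude that
\[
\tot\ell\gtrsim\tot{\min\{\lambda_k,\lambda_{U-k}\}}=\mu_k+\mu_{U-k}-\mu_U .
\]
Substituting this in~\eqref{eq:proj} and~\eqref{eq:tele} proves the lemma.
\end{IEEEproof}

\subsection{The common information of a group}

\begin{proposition}\label{prop:key}
For every $U$ with $|U|\ge3$ and every $l\in U$,
\begin{equation}\label{eq:key}
\Lambda-\mu_{U-l}\ \lesssim\ \sum_{k\in U}\big(\mu_U-\mu_{U-k}\big).
\end{equation}
If $\alpha=0$, the reverse inequality holds as well.
\end{proposition}

\begin{IEEEproof}
Take $V,V^*$ from Lemma~\ref{lem:orders}. Each of them is independent of $S$. Lemmas~\ref{lem:ends} and~\ref{lem:unif}(iii), applied to the path that starts with $l$, give
\[
I(S;V,V^*)=I(V;V^*|S)-I(V;V^*)\approx\Lambda-\mu_{U-l}.
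\]
By~\eqref{eq:chain}, the left side is at most $\sum_kJ_k(V,V^*)$. The terms with $k\notin U$ are $\approx0$ by Lemma~\ref{lem:unif}(ii). For $k\in U$, apply Lemma~\ref{lem:first} to the path that starts with $k$. This gives~\eqref{eq:key}.

Now let $\alpha=0$, and fix one of the paths. Write $\Delta_t=\xv_t(V^*)-\xv_t(V)$. For $k\in U$, let $D_{k,t}$ be the change of input at the step of user $k$. Then
\[
|\hv_{k,t}^\T D_{k,t}|\le\sqrt2,\qquad \|\Delta_t-D_{k,t}\|\le2K\cdot2^{\lambda_{U-k,t}/2}.
\]
Hence $|\hv_{k,t}^\T\Delta_t|^2\le2^{\kappa_t}$ for a level $\kappa$ with $\kappa\ge\lambda_{U-k}$ and $\tot\kappa\le\mu_{U-k}+O(n)$. Also,
\[
(\log\|\Delta_t\|^2-\lambda_{U-k,t})^+\ge(\lev(D_{k,t})-\lambda_{U-k,t})^+-O(1).
\]
Apply Fact 2 with $\bm g=\hv_{k,t}$, revealing $\kappa_t$ at a total cost of $o(\Lambda)$, and then Lemma~\ref{lem:unif}(i). This gives
\[
\sum_tI(s_{k,t};V,V^*|S^{t-1})\gtrsim\tot{(\lambda_k-\lambda_{U-k})^+}=\mu_U-\mu_{U-k}.
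\]
Summing over $k\in U$ and using~\eqref{eq:chain} gives the reverse inequality.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}(b) and (c)}

Let $n_j$ be the average of $\Lambda-\mu_U$ over all sets $U$ of $j$ users. By Lemma~\ref{lem:levels},
\begin{equation}\label{eq:ends}
n_1\approx R-\alpha\Lambda\lesssim\frac{1-\alpha}{\sigma_K}\Lambda,\qquad n_K\gtrsim(1-\beta)\Lambda .
\end{equation}
Put $f_j=(j-1)n_{j-1}-jn_j$ for $3\le j\le K$. Averaging~\eqref{eq:key} shows that $f_j\gtrsim0$. If $\alpha=0$, then $f_j\approx0$.

Fix $2\le p\le K$. For real numbers $c,a_1,\dots,a_p$, the sum
\[
\sum_{\emptyset\ne U\subseteq[p]}(-1)^{|U|-1}|U|\Big(c-\max_{k\in U}a_k\Big)
\]
equals the difference between the two smallest $a_k$, and is therefore nonnegative. To see this, sort the numbers increasingly: the sets with largest index $i$ contribute a total coefficient $\sum_s(-1)^s(s+1)\binom{i-1}{s}$, which is $1$, $-1$ and $0$ for $i=1$, $i=2$ and $i\ge3$. Apply this to the levels of $p$ users in each slot, and average. We obtain
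\[
p\,n_1\ \ge\ \sum_{j=2}^p(-1)^j\binom pj\,j\,n_j .
\]
Substitute $jn_j=pn_p+\sum_{i=j+1}^pf_i$, and use $\sum_{j=0}^m(-1)^j\binom pj=(-1)^m\binom{p-1}m$. The result is
\begin{equation}\label{eq:final}
p\,n_1\ \ge\ p(p-1)\,n_p+\sum_{i=3}^p\Big[p-1+(-1)^{i-1}\binom{p-1}{i-1}\Big]f_i .
\end{equation}

If $\alpha=0$, every $f_i$ is $\approx0$. If $p\le5$, every bracket in~\eqref{eq:final} is nonnegative. In both cases $n_p\lesssim n_1/(p-1)$. Under the assumption of (b) we may take $p=K$, and~\eqref{eq:ends} gives
\[
(1-\beta)\Lambda\lesssim\frac{1-\alpha}{(K-1)\sigma_K}\Lambda=(1-\beta^*)\Lambda .
\]
Dividing by $\Lambda$ and taking limits yields $\beta^*-\beta\le C_K(d^*-d)$. This is (b), and it also gives the lower bound in Corollary~\ref{cor:linear}.

For (c), take $p=5$. Since $f_j\gtrsim0$ for all $j$, we get $Kn_K\lesssim5n_5\lesssim\frac54n_1$, and we conclude in the same way. \hfill$\Box$

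\section{Conclusions}

Without current CSIT, imperfect delayed CSIT matches perfect delayed CSIT in the $K$-user MISO BC exactly when $\beta\ge1-1/((K-1)\sigma_K)$. No code, linear or not, can do with less. Two questions remain open. For $\alpha>0$ and $K\ge6$, we have determined the tolerable deficit $1-\beta$ only within a factor $5/4$, because we proved the reverse of~\eqref{eq:key} only for $\alpha=0$. For $K\ge3$, we have determined the order of the DoF loss below the threshold, but not its exact value.

\section{Appendix - Details of the proofs}

\subsection{Proof of Lemma~\ref{lem:link}}

Let $\bm H_n,\hat{\bm H}_n,\check{\bm H}_n$ be the $K\times K$ matrices whose rows are the channels and their estimates at use $n$. The first antenna sends a common symbol $c_n$, taken from a square grid with spacing $\bar P^\beta\theta$ and of modulus at most $\bar P/\theta$. The rest of the input, described below, is $O_p(\bar P^\beta)$. So every user decodes $c_n$ and removes it, with probability tending to one. The input has squared norm at most $P$ with probability tending to one; otherwise the transmitter sends zero.

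If $\alpha=0$, the rest of the input is $\uv_n$. Take $\bm B_n=\check{\bm H}_n$, $\bm G_n=\bm 0$ and $\qv_n=\bm B_n\uv_n$. Since $\bm H_n-\check{\bm H}_n=O_p(\bar P^{-\beta})$, the users observe $\qv_n+O_p(1)$. The law of $\bm B_n$ converges to that of a standard Gaussian matrix, which gives property 2.

If $\alpha>0$, let $\bm p_n$ be the vector of private symbols, taken from a square grid with spacing $\theta^2$ and of modulus at most $\bar P^\alpha$. The rest of the input is
\[
\hat{\bm H}_n^{-1}\big(\bar P^\alpha\qv_{n-1}+\uv_n+\bm p_n\big).
\]
Put $\bm B_n=\check{\bm H}_n\hat{\bm H}_n^{-1}$ and $\bm G_n=\bar P^\alpha(\bm B_n-\bm I)$. Then $\bm G_n=O_p(1)$ and $\bm B_n\to\bm I$ in probability, which gives property 2. Let $\qv_n$ be $\bm B_n\uv_n+\bm G_n\qv_{n-1}$ rounded to the square grid with spacing $\theta$. By induction, $\qv_n=O_p(\bar P^\rho)$. After removing $c_n$, the users observe
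\[
\bar P^\alpha\qv_{n-1}+\bm p_n+\qv_n+O_p(\theta).
\]
In $K$ final slots, the entries of $\qv_L$ are sent uncoded, one at a time. Each user then decodes backwards. It subtracts its entry of $\qv_n$. Its entry of $\bar P^\alpha\qv_{n-1}$ lies on a grid with spacing $\bar P^\alpha\theta$, and the remaining terms are $O_p(\bar P^\alpha)$, so this entry is recovered exactly. After subtracting it, the user recovers its private symbol, whose grid spacing $\theta^2$ dominates the error $O_p(\theta)$. Counting grid points gives property 3. \hfill$\Box$

\subsection{Proof of~\eqref{eq:fano} and of Facts 1 and 2}

Let $y_k=(y_{k,t})_t$. The difference $y_{k,t}-Y_{k,t}$ is the noise plus a bounded term. With $h(\cdot)$ denoting differential entropy, it follows that
\[
I(W;y_k|Y_k,S)\le\sum_t\big[h(y_{k,t}-Y_{k,t})-h(z_{k,t})\big]=O(n).
\]
Together with Fano's inequality for $y_k$, this gives the first part of~\eqref{eq:fano}.

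A nonnegative integer variable with mean $a$ has entropy at most $\log(1+a)+\log e$. By concavity, a level therefore has entropy $O(n\log\log P)=o(\Lambda)$. So levels may be revealed to any observer at negligible cost. A disc of radius $b$ contains $O(1+b^2/a^2)$ points of a square grid with spacing $a$, and $\E\log(1+\|\hv_{k,t}\|^2)=O(1)$. This proves Fact 1. The second part of~\eqref{eq:fano} follows by estimating $Y_{k,t}$ by zero, since $\sum_t\E\log(1+\|\xv_t\|^2)\le\Lambda+O(n)$.

For Fact 2, condition on $Z$. The posterior law of $\bm g$ is supported on the set $\{\bm g:|(\bm a+\bm g)^\T\Delta|^2\le2^\kappa\}$. Under the prior, $\bm g^\T\Delta$ has density at most $1/(\pi v\|\Delta\|^2)$. So this set has prior probability at most $\min\{1,2^\kappa/(v\|\Delta\|^2)\}$. The divergence of the posterior from the prior is at least the negative logarithm of that probability. Averaging over $Z$ proves Fact 2. \hfill$\Box$

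\end{document}
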